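\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\rev}[1]{#1^{\mathsf{rev}}}
\newcommand{\HSD}{\mathsf{HiddenString}^{\diamond}}
\newcommand{\MS}{\mathsf{MarkedString}}
\newcommand{\Desc}{\mathsf{Descend}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Name}{\mathsf{Name}}

\title{Query Complexity of Testing Dyck Languages\\ up to a Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

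\begin{document}
\maketitle

\begin{abstract}
We ask how many symbols of a word must be read to test membership in the Dyck
language $D_m$ with $m\ge2$ types of parentheses. Jackman, Palit, and
Raskhodnikova, and independently Strauss, recently proved lower bounds of
$\Omega(n^{2/5})$ for adaptive testers and $\Omega(\sqrt n)$ for nonadaptive
ones. The best known testers exceed these bounds by a factor of $n^{\delta}$,
for an arbitrarily small constant $\delta>0$.

First, we give an adaptive tester that makes $n^{2/5}(\log n)^{4/5+o(1)}$
queries for every constant distance parameter. This determines the query
complexity of $D_m$ to within less than one factor of $\log n$. Second, we show
that the known nonadaptive lower bound is not tight: nonadaptive testers need
$\Omega(\sqrt{n\log n})$ queries. Third, we raise the adaptive lower bound for
the class of Nasu--Honda deterministic linear languages from $\Omega(n^{2/5})$
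to $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much of a string of parentheses must one read to tell whether it is well
balanced or far from being so? This question has guided the study of property
testing for context-free languages (CFLs) since Alon, Krivelevich, Newman, and
Szegedy~\cite{AKNS00} showed that a constant number of queries is enough for one
type of parentheses, but not for two.

For the Dyck language $D_m$ with $m\ge2$ types, Parnas, Ron, and
Rubinfeld~\cite{PRR03} placed the answer between $\widetilde\Omega(n^{1/11})$
and $\widetilde O(n^{2/3})$. Fischer, Magniez, and Starikovskaya~\cite{FMS18}
narrowed this range to $\Omega(n^{1/5})$ and $O(n^{2/5+\delta})$, for every
constant $\delta>0$. The exponent was settled by Jackman, Palit, and
Raskhodnikova~\cite{JPR26} and by Strauss~\cite{Str26}, who proved that
$\Omega(n^{2/5})$ queries are necessary, and $\Omega(\sqrt n)$ without
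adaptivity. These works leave open whether the two lower bounds describe the
true complexity. We show that the first is correct up to a logarithmic factor
and that the second can be raised.

\subsection{Our results}

Our main result turns the adaptive lower bound of \cite{JPR26,Str26} into a
bound of $\widetilde\Theta(n^{2/5})$.

\begin{theorem}[Dyck language tester]\label{thm:main}
For every $m\ge2$ and every constant $\eps\in(0,1)$, the language $D_m$ has an
adaptive $\eps$-tester that makes at most $n^{2/5}(\log n)^{4/5+o(1)}$ queries
on inputs of length $n$.
\end{theorem}

Hence, for small constant $\eps$, the query complexity of $D_m$ lies between
$\Omega(n^{2/5})$ and $o(n^{2/5}\log n)$. The previous upper bound was
$O(n^{2/5+\delta})$ \cite{FMS18,Str26}. Our upper bound also holds for
Truestring Equivalence (called Residual-String Equality in \cite{Str26}), which
reduces to $D_2$ with constant-factor changes in $n$ and $\eps$ \cite{FMS18}.

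\paragraph{Nonadaptive testers.}
Our second result strengthens the nonadaptive lower bounds of
\cite{JPR26,Str26}. It also covers the language $\HSD$ of \cite{JPR26}, which
has the grammar $S\to\star S\mid0^HS0\mid1^HS1\mid\diamond$.

\begin{theorem}[Nonadaptive lower bound]\label{thm:na}
Let $m\ge2$ and $\eps\le1/100$. Every nonadaptive $\eps$-tester for $D_m$ makes
$\Omega(\sqrt{n\log n})$ queries on inputs of even length $n$. The same bound
holds for $\HSD$.
\end{theorem}

\paragraph{Deterministic linear languages.}
The language $\HSD$ was introduced to show that even Nasu--Honda deterministic
linear languages \cite{NH69} can require $\Omega(n^{2/5})$ adaptive queries. A
simple change to it gives a larger exponent. Let $\MS$ be generated by
\[
S\to0^HS\mid1^HS\mid\#A,\qquad
A\to0^HA0\mid1^HA1\mid\#B,\qquad
B\to0^HB\mid1^HB\mid\diamond .
\]
Every rule consists of a terminal, possibly followed by one nonterminal and then
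more terminals. The rules of each nonterminal begin with distinct terminals.
These are the Nasu--Honda conditions.

\begin{theorem}[Marked String lower bound]\label{thm:ms}
For $\eps\le1/100$, every adaptive $\eps$-tester for $\MS$ makes
$\Omega(\sqrt n)$ queries.
\end{theorem}

So this restricted class already attains the best adaptive lower bound known for
any CFL \cite{AKNS00}.

\subsection{Our techniques}

\paragraph{The bottleneck in earlier testers.}
We keep the outline of \cite{PRR03,FMS18}. With about $(n/\Delta)^2$ samples,
one can align a sequence of opening parentheses with the closing parentheses
that should match it, up to an unknown shift of at most $\Delta$. One would then
like to try all shifts at once with about $\sqrt\Delta$ queries; the two costs
balance at $\Delta=n^{4/5}$. However, the alignment also drifts at every smaller
scale, which forces a recursion. Each level of the recursion repeats the level
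below many times, to support a union bound over shifts. Taken to its full depth
of $\Theta(\log\log n)$, our version of this recursion (Lemma~\ref{lem:test})
loses a factor of $2^{O((\log\log n)^2)}$.

\paragraph{Popular and unpopular windows.}
The repetitions are needed only when a window of one sequence resembles many
windows of the other, and in that case we can save queries in another way. We
draw random \emph{references} and query them heavily. A window that resembles a
reference is \emph{popular}, and light querying is enough to find this out. Two
windows that resemble the same reference are close to each other. So the
recursion can stop at popular windows, and the saving outweighs its overhead.

If enough windows are unpopular at every scale, we run the recursion with no
repetitions down to a very small scale. This produces candidate alignments,
which we \emph{sieve} by checking longer and longer windows. Unpopular windows
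produce few false candidates, so the checks are cheap. Only the first step of
the sieve costs more than $\sqrt\Delta$, and only by a factor of
$(\log n)^{1+o(1)}$.

\paragraph{The lower bounds.}
The proofs in \cite{JPR26,Str26} concede as soon as the tester reads both ends
of one suitable matching pair. But one such pair gives just one bit of evidence,
and polynomially many shifts remain possible. A second-moment calculation shows
that a nonadaptive tester needs $\Omega(\log n)$ matching pairs. For
Theorem~\ref{thm:ms}, we replace the stars, whose number can be estimated by
sampling, with two markers that are hard to find. A birthday argument in the
style of \cite{AKNS00} then applies.

\subsection{Related work}

\paragraph{Dyck languages.}
The closest earlier algorithm is that of \cite{FMS18}. From it and from
\cite{PRR03} we take the estimation of heights by sampling, the recursive reuse
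of queries across shifts, and the parity condition on matched positions.
Strauss~\cite{Str26} improved its dependence on $\eps$ and gave a nonadaptive
tester with $O(n^{1/2+\delta})$ queries. Hard instances with a uniformly random
displacement appear in both \cite{JPR26} and \cite{Str26}.

\paragraph{Edit distance.}
A recursive square-root search over shifts was used for edit distance by Batu et
al.~\cite{BEK03}. Our auxiliary distance $\tau$ is a variant of the tree distance
of Andoni, Krauthgamer, and Onak~\cite{AKO10}. Splitting windows into dense and
sparse ones, and handling the dense ones by the triangle inequality, is an idea
from subquadratic-time approximation algorithms \cite{BEG18,CDG18}. We use it to
save queries, in a setting where the strings being compared cannot be indexed
exactly.

\subsection{Open questions}

\paragraph{The remaining factors.}
We do not know whether $O(n^{2/5})$ adaptive queries suffice for $D_m$, or
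whether Theorem~\ref{thm:na} is tight. Our sieve is adaptive, so it gives no new
nonadaptive tester.

\paragraph{General CFLs.}
The question of \cite{JPR26}, whether some CFL needs polynomially more than
$\sqrt n$ adaptive queries, is not resolved here.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lb} proves
Theorems~\ref{thm:na} and~\ref{thm:ms}, and Section~\ref{sec:ub} proves
Theorem~\ref{thm:main}. Appendix~\ref{sec:tools} states two standard tools.

\section{Preliminaries}\label{sec:prelim}

The language $D_m$ consists of the balanced words over the opening parentheses
$t^L$ and closing parentheses $t^R$ of types $t\in\{0,\dots,m-1\}$. We write
$\dist(w,L)$ for the least Hamming distance from $w$ to a word of $L$ of the same
length. The length of a longest common subsequence is denoted by $\LCS$.
Logarithms are binary.

\begin{definition}[$\eps$-tester]
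A word $w$ of length $n$ is \emph{$\eps$-far} from $L$ if
$\dist(w,L)\ge\eps n$. An \emph{$\eps$-tester} for $L$ queries positions of $w$.
With probability at least $2/3$, it accepts if $w\in L$ and rejects if $w$ is
$\eps$-far from $L$. It is \emph{nonadaptive} if its queries do not depend on
the answers.
\end{definition}

Extend a string $w$ of $n$ parentheses by $0^L$ at all positions $i\le0$ and by
$0^R$ at all positions $i>n$. \emph{Gap} $i$ lies between positions $i$ and
$i+1$. Its \emph{height} $h(i)$ is defined by $h(0)=0$ and
$h(i)=h(i-1)\pm1$, with a plus sign when $w[i]$ is an opening parenthesis.

\begin{definition}[Ray, residual word]
A \emph{ray} is a gap $i$ together with a direction. Its \emph{depth} after $t$
steps is $d(t)=h(i)-h(i\pm t)$, with the sign given by the direction. For
$x\ge0$, let $\pi(x)$ be the least $t$ with $d(t)=x$. For $x\ge1$, the $x$-th
letter of the ray's \emph{residual word} is a pair: the type of the parenthesis
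crossed at step $\pi(x)$, and the parity of the gap reached by that step.
\end{definition}

Match the parentheses of the extended string in the usual way, ignoring types.
The $x$-th letters of the two rays at a gap come from the $x$-th innermost pair
enclosing that gap. In particular, if $w\in D_m$, the two rays at any gap have
the same residual word.

We index residual words by $\mathbb Z$, padding them arbitrarily at nonpositive
indices. We write $z+e$ for the shifted word $x\mapsto z[x+e]$, and $z[I]$ for
the restriction of $z$ to an interval $I$.

\section{Lower bounds}\label{sec:lb}

We use one family of distributions for both lower bounds. Let
$s\in\{0,\dots,k\}$ and $v\in\{0,1\}^k$ be uniform. Under $\cD^+$, set
$\tilde v=v$. Under $\cD^-$, draw $\tilde v\in\{0,1\}^k$ uniformly and
independently. The input is
\[
\begin{array}{ll}
(0^L0^R)^s\;v^L\;(0^L0^R)^{k-s}\;(\rev{\tilde v})^R&\text{for }D_m,\\[2pt]
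\star^s\;v^H\;\star^{k-s}\;\diamond\;\rev{\tilde v}&\text{for }\HSD,\\[2pt]
x^H\;\#\;v^H\;\#\;y^H\;\diamond\;\rev{\tilde v}&\text{for }\MS.
\end{array}
\]
Here the superscripts $L,R,H$ apply to every bit, and $x\in\{0,1\}^s$ and
$y\in\{0,1\}^{k-s}$ are uniform. We take $k$ as large as possible and reach
length $n$ by prepending at most two symbols ($0^L0^R$, stars, or copies of
$0^H$). So $n\le4k+2$, and $\cD^+$ is supported on the language.

\begin{lemma}\label{lem:far}
In each of the three cases, $w\sim\cD^-$ is $\frac1{100}$-far from the language
with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The \emph{shape} of a symbol is what remains when its type or bit is erased.
Each alphabet has at most four shapes. In a member of the language, the sequence
of shapes determines a pairing. In this pairing, every closing parenthesis or
plain bit has its own partner, which is an opening parenthesis or $H$-bit of the
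same value.

Fix all randomness except $\tilde v$; this fixes the shapes of $w$. Suppose that
changing fewer than $n/100$ symbols gives a member. There are at most
$2^{0.09n}4^{n/100}=2^{0.11n}$ choices for the changed positions and their new
shapes, and each choice determines the pairing. At least $k-2n/100$ of the last
$k$ positions are unchanged and have an unchanged partner. These partners lie
outside the last $k$ positions, so the corresponding bits of $\tilde v$ are
forced. A union bound gives probability at most $2^{0.13n-k}=o(1)$.
\end{proof}

\subsection{Nonadaptive lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:na}]
Fix a set of $q\le\frac14\sqrt{k\log k}$ query positions. As $s$ grows, each
position is first to the right of the block holding $v$, then inside it, and then
to its left. So $\{0,\dots,k\}$ splits into at most $2q+1$ intervals, on each of
which no queried position changes its status.

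Fix one such interval $I$. For $s\in I$, the same queried positions hold bits of
$v$ or $\tilde v$, and all other answers are constant. Encode the bit at such a
position $p$ as $\chi_p\in\{-1,1\}$. Under $\cD^-$, these signs are uniform and
independent. Let $G_s$ be the matching that joins the positions of $v[i]$ and
$\tilde v[i]$ whenever both are queried. Given $s$, the density of the signs
under $\cD^+$ with respect to the uniform distribution is
\[
    W_s=\prod_{\{p,p'\}\in G_s}(1+\chi_p\chi_{p'}).
\]

A pair of positions belongs to $G_s$ for at most one $s$, so
$\sum_{s=0}^k|G_s|\le q^2$. Call $s$ \emph{good} if $|G_s|\le\frac14\log k$. At
least $3/4$ of all values of $s$ are good, and a good $s$ satisfies
$\E[W_s^2]=2^{|G_s|}\le k^{1/4}$.

For $s\ne s'$, the graph $G_s\cup G_{s'}$ has no cycle. Indeed, following an edge
of $G_s$ and then an edge of $G_{s'}$ translates a position of the first block by
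a fixed nonzero amount. So every nonempty set of its edges has a vertex of degree
one, and expanding the product gives $\E[W_sW_{s'}]=1$. Since also $\E[W_s]=1$,
the variables $W_s-1$ are orthogonal, and
\[
    \E\Big|\sum_{\text{good }s\in I}(W_s-1)\Big|\le\sqrt{|I|\,k^{1/4}} .
\]
Summing over $I$ and applying Cauchy--Schwarz, the total variation distance
between the answers under $\cD^+$ and $\cD^-$ is at most
\[
    \frac14+\frac1{k+1}\sum_I\sqrt{|I|\,k^{1/4}}
    \le\frac14+\sqrt{\frac{(2q+1)k^{1/4}}{k+1}}=\frac14+o(1).
\]
The theorem follows from Lemma~\ref{lem:far} and Claim~\ref{clm:yao}.
\end{proof}

\subsection{Adaptive lower bound for a deterministic linear language}

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
Let $\cD^0$ be obtained from $\cD^-$ by replacing both markers $\#$ with uniform
$H$-bits. This distribution does not depend on $s$. Fix a decision tree of depth
$q$. Call a leaf reachable under $\cD^0$ \emph{bad for $s$} if its path queries
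the position of a marker, or the positions of both $v[i]$ and $\tilde v[i]$ for
some $i$. A leaf is bad for at most $2q+q^2$ values of $s$.

Given $s$, a leaf that is reachable under $\cD^0$ and not bad has the same
probability under $\cD^0$, $\cD^+$, and $\cD^-$. So the tree distinguishes
$\cD^+$ from $\cD^-$ with advantage at most $(2q+q^2)/(k+1)$. For
$q\le\sqrt k/2$ this is at most $1/4+o(1)$. Now apply Lemma~\ref{lem:far} and
Claim~\ref{clm:yao}.
\end{proof}

\section{Testing Dyck languages}\label{sec:ub}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:repair} reduces the
problem to comparing residual words. Section~\ref{sec:handles} states our main
lemma on such comparisons, and Sections~\ref{sec:compare}--\ref{sec:sieve} prove
it. Section~\ref{sec:tester} assembles the tester.

We assume that $n$ is even and large. Fix a small constant $\eta>0$, which will
be proportional to $\eps$. In error terms such as $O(\eta)$, the hidden constants
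are absolute. In query bounds they may depend on $\eta$. The abbreviation
``w.h.p.'' means with probability $1-n^{-C}$, for a constant $C$ as large as we
need. We omit roundings of the scale parameters.

\subsection{The Repair Lemma}\label{sec:repair}

Halve $\{1,\dots,n\}$ recursively to obtain a binary tree of intervals. For an
internal node $I$, consider the left and right rays at its middle gap, with
residual words $y_I$ and $z_I$. Let $k_I$ be the largest depth that both rays
reach within $I$, and let
\[
    \loss(I)=k_I-\LCS\big(y_I[1..k_I],\,z_I[1..k_I]\big).
\]
When types are ignored, exactly $k_I$ matched pairs have one end in each half of
$I$. So $\sum_Ik_I\le n/2$. The number of parentheses that are unmatched within
$w$ is $\nu(w)=h(n)-2\min_{0\le i\le n}h(i)$, the statistic used in \cite{JPR26}
for one type of parentheses.

\begin{lemma}[Repair lemma]\label{lem:repair}
$\dist(w,D_m)\le\nu(w)+2\sum_I\loss(I)$.
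\end{lemma}

\begin{proof}
At each node $I$, replace its $k_I$ pairs by the pairs of a longest common
subsequence. The new pairs of one node are nested. New pairs of disjoint nodes do
not cross. If $I'$ is a proper descendant of $I$, the outermost old pair of $I'$
encloses no end of an old pair of $I$, because old pairs do not cross. So the new
pairs of $I$ and $I'$ do not cross either.

The two ends of a new pair have equal letters. Hence they have the same type and
enclose an even number of positions. Group the positions outside all new pairs'
ends by the innermost new pair enclosing them, with one more group for those
enclosed by none. Every group has even size. Overwrite each group from left to
right with $0^L0^R0^L0^R\cdots$. The result is in $D_m$, and we have overwritten
$\nu(w)+2\sum_I\loss(I)$ positions.
\end{proof}

\subsection{Scales and handles}\label{sec:handles}

Fix $\Delta\in[n^{1/4},n]$. Let $r_J=\Delta$ and $r_{j-1}=r_j^{0.9}$, where $J$
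is the least integer for which $r_0$ is below a large constant depending on
$\eta$. Then $J=O(\log\log n)$ and $\log r_j=\Theta((10/9)^j)$. Set
\[
    \eta_j=\frac{\eta}{10\cdot2^j},\qquad \zeta_j=r_j^{0.89},\qquad
    P_J=\frac\Delta\eta,
\]
and, for $j<J$,
\[
    P_j=r_j^{1.08},\qquad R_j=4\sqrt{r_jr_{j+1}}=4r_j^{19/18}.
\]
At level $j$ we compare windows of length $P_j$ under an unknown shift of order
$r_j$, and we estimate depths to accuracy $\zeta_j$. The window is
$U_j=(P_j,2P_j]\cap\mathbb Z$. We take the constant so large that
$r_j^{-0.01}\le\eta_j/10^5$ for all $j$. As a result,
\begin{equation}\label{eq:scales}
    \frac{\zeta_j}{r_{j-1}},\ \frac{P_{j-1}}{P_j}\le\frac{\eta_j}{10^4}
    \quad(j\ge1),
    \qquad\qquad
    \frac{r_j}{P_j}\le\frac{R_j}{P_j}\le\frac{\eta_j}{10^4}\quad(j<J).
\end{equation}
Errors will accumulate as $E_j=10\sum_{i=1}^j\eta_i\le\eta$.

\begin{definition}[Handle]
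A \emph{level-$j$ handle} is a ray together with integers $T$ and $e\ge0$ such
that $\pi(e+3P_j)\le T$. Its \emph{length} is $T$ and its \emph{stretch} is
$T/P_j$. It is \emph{wide} if $e\ge P_j$ and $\pi(e+5P_j)\le T$. If the ray has
residual word $z$, the handle \emph{points to} $z+e$, and to any word that agrees
with $z+e$ at all positive indices.
\end{definition}

We measure the distance between windows by
\[
    \delta_j(y,z)=1-\LCS(y[U_j],z[U_j])/P_j .
\]
This is a normalized insertion--deletion distance, so it satisfies the triangle
inequality. Shifting either word by $e$ changes it by at most $|e|/P_j$. We can
now state the main lemma.

\begin{lemma}[Comparison under an unknown shift]\label{lem:main}
Let $a$ and $b$ be wide level-$J$ handles of stretch at most $\rho\le\log^3n$
that point to $y$ and $z$. With $\rho^2\sqrt\Delta\,(\log n)^{1+o(1)}$ queries,
one can output a random $V\in[0,1]$ such that
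\begin{enumerate}
    \item $\E[V]\ge\delta_J(y,z)-O(\eta)$;
    \item $\E[V]=O(\eta)$ if $z=y+\sigma$ for some $|\sigma|\le\Delta$.
\end{enumerate}
\end{lemma}

All our query bounds depend only on the lengths $T$. They remain valid when an
earlier estimation error has produced a triple that is not a handle. Handles are
created by the next lemma.

\begin{lemma}[Navigation]\label{lem:nav}
Consider a ray and integers $T,P,x$ with $x\ge3P$ and $\pi(x+7P)\le T$. Let
$1\le\zeta\le P/2$ and $\phi\in(0,1)$. With $O((T/\zeta)^2\log(2/\phi))$ queries,
one can find a new ray and a length $T'$ such that, with probability $1-\phi$,
the following hold for some integer $|\xi|\le\zeta$.
\begin{enumerate}
    \item For all $i\ge0$, the new ray first reaches depth $2P+i$ at the gap
    where the old ray first reaches depth $x+\xi+i$.
    \item The new ray reaches depth $7P$ within $T'$ steps, and
    $T'\le\pi(x+7P)-\pi(x-3P)$.
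\end{enumerate}
\end{lemma}

\begin{proof}
Use Claim~\ref{clm:dkw} to estimate $d(t)$ within $\pm\zeta$ for all $t\le T$.
Let $t_1$ and $t_2$ be the first steps at which the estimate reaches $x-2P$ and
$x+6P$. (If there are no such steps, we report failure.) The new ray starts at
step $t_1$ and keeps its direction, and $T'=t_2-t_1$.

The first step at which the estimate reaches a value $c$ lies in
$[\pi(c-\zeta),\pi(c+\zeta)]$. This bounds $T'$. It also shows that
$d(t_1)=x-2P+\xi$ with $|\xi|\le\zeta$, and that no depth above $x-2P+\zeta$
occurs up to step $t_1$. Item 1 follows. Finally,
$t_2\ge\pi(x+6P-\zeta)\ge\pi(x+\xi+5P)$.
\end{proof}

The bound on $T'$ is small on average. Summing over any set of admissible values
of $x$,
\begin{equation}\label{eq:telescope}
    \sum_x\big(\pi(x+7P)-\pi(x-3P)\big)\le10PT,
\end{equation}
since each of the $T$ steps is counted at most $10P$ times.

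Let $a$ be a level-$j$ handle with $j\ge1$, offset $e$, and stretch $\rho$,
pointing to $y$. For $v\in[P_j/2,5P_j/2]$, the procedure $\Desc(a,v)$ applies
Lemma~\ref{lem:nav} with
\[
    x=e+v,\qquad P=P_{j-1},\qquad\zeta=\zeta_j,\qquad
    \phi=\exp(-r_j^{0.01})\le\eta_j .
\]
It returns the new ray with length $T'$ and offset $2P_{j-1}$. It returns $\bot$
instead if the navigation reports failure or if $T'/P_{j-1}>10\rho/\eta_j$. The
procedure makes $O(\rho^2r_j^{0.39})$ queries. Suppose that the navigation does
not err. By \eqref{eq:telescope}, the output can then be $\bot$ only for $v$ in a
fixed set of at most $\eta_jP_j$ values. Any other output is a wide
level-$(j-1)$ handle that points to $y+v+\xi$ for some $|\xi|\le\zeta_j$.

\subsection{Comparing two handles}\label{sec:compare}

We need a notion of similarity that is cheap to test and depends only on the
residual words, not on where their letters lie in $w$. Below, $\lambda$ is an
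integer between $1$ and $500$.

\begin{definition}[Closeness]
Let $\tau_{-1}^\lambda(y,z)=\mathbf 1[y[0]\ne z[0]]$. For $j\ge0$, let
\[
    F_j^\lambda(y,z,s)=\E_{u\in U_j}\,\tau_{j-1}^\lambda(y+u,\,z+u+s),
    \qquad
    \tau_j^\lambda(y,z)=\min_{|s|\le\lambda r_j}F_j^\lambda(y,z,s).
\]
The ordered pair $(y,z)$ is \emph{$\lambda$-close at level $j$} if
$\tau_j^\lambda(y,z)\le\lambda\eta$.
\end{definition}

A $\lambda$-close pair is also $\lambda'$-close for $\lambda'\ge\lambda$. If
$|\sigma|\le r_j$, then $\tau_j^1(y,y+\sigma)=0$. Neither $\tau_j^\lambda$ nor
$\delta_j$ inspects an index below $P_j/2$, so the padding of words plays no
role.

\begin{lemma}\label{lem:close}
The following hold at every level $j\ge0$.
\begin{enumerate}
    \item $|F_j^\lambda(y+e,z+e',s)-F_j^\lambda(y,z,s+e'-e)|\le|e|/P_j$. Hence,
    shifting one word of a $\lambda$-close pair by at most $r_j$ gives a
    $(\lambda+1)$-close pair.
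    \item For every interval $I$ and integer $s$,
    \[
        |I|-\LCS(y[I],z[I])\le\sum_{u\in I}\delta_j(y+u,z+u+s)+|s|+3P_j .
    \]
    \item If $(y,z)$ is $\lambda$-close at level $j$, then
    $\delta_j(y,z)\le3\lambda\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two quantities average the same $[0,1]$-valued function over $U_j+e$ and
over $U_j$. For the second statement, absorb the shift into $s$ and use
$r_j/P_j\le\eta$.

(2) Choose the residue class modulo $P_j$ that contributes least to the sum. For
$u\in I$ in this class, the windows $u+U_j$ that lie inside $I$ are disjoint and
cover all but $3P_j$ points of $I$. Concatenating longest common subsequences of
these windows gives a common subsequence of $y[I]$ and $z[I+s]$. Passing from
$I+s$ to $I$ loses at most $|s|$ more letters.

(3) We have $\delta_0\le\tau_0^\lambda+\lambda r_0/P_0$. By (2) with $I=U_i$ and
induction, each level $i\ge1$ adds at most $(\lambda r_i+3P_{i-1})/P_i$ to this
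error. By \eqref{eq:scales} and $r_J/P_J=\eta$, the total error is at most
$\lambda\eta+\eta$.
\end{proof}

\begin{definition}[Scheme]
A \emph{level-$j$ scheme} consists of two query procedures and a referee. Each
procedure receives one level-$j$ handle and a common random string. The referee
sees both transcripts, makes no queries, and outputs a value in $[0,1]$. We write
$\mu(a,b)$ for the expected output on handles $a$ and $b$.
\end{definition}

Neither procedure knows the other's handle. So, with one random string, one
transcript per handle suffices to compare all pairs from two lists of handles.
This lets us try many shifts at once, by the baby-step giant-step method. Given
positive integers $g,K,\alpha$, let $\beta=\lceil(2K+1)/\alpha\rceil$ and
\begin{equation}\label{eq:steps}
    S=\{ig:|i|\le K\},\quad A=\{-ig:0\le i<\alpha\},\quad
    B=\{(i\alpha-K)g:0\le i<\beta\}.
\end{equation}
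Then $B\subseteq S$, and each $s\in S$ equals $p'-p$ for exactly one pair
$(p,p')\in A\times B$.

Assume that $Kg\le P_j/2$ and $\alpha g\le\eta_jP_j$. The \emph{lift} of a
level-$(j-1)$ scheme is the level-$j$ scheme that performs
$t_j=\lceil\eta_j^{-2}\log(2|S|)\rceil=2^{O(j)}$ independent trials of the
following kind. A common uniform $u\in U_j$ is drawn. The first procedure runs
the old first procedure on $\Desc(a,u+p)$ for every $p\in A$. The second runs the
old second procedure on $\Desc(b,u+p')$ for every $p'\in B$. The \emph{score} of
$s=p'-p$ is the old referee's output on these two transcripts, or $1$ if a
descent returned $\bot$. The new referee outputs the least average score of any
$s\in S$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $a,b$ point to $y,z$, and let $f^-,f^+:U_j\times S\to[0,1]$. Suppose that the
old scheme has expected output in $[f^-(u,s),f^+(u,s)]$ on all wide handles
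pointing to $y+u+\xi$ and $z+u+s+\xi'$ with $|\xi|,|\xi'|\le\zeta_j$. Then the
lift satisfies
\[
    \min_{s\in S}\E_{u\in U_j}f^-(u,s)-6\eta_j\le\mu(a,b)\le
    \min_{s\in S}\E_{u\in U_j}f^+(u,s)+6\eta_j .
\]
\end{lemma}

\begin{proof}
Fix $s=p'-p$. The variable $u+p$ is within total variation distance $\eta_j$ of
uniform on $U_j$. Each of the two descents errs or returns $\bot$ with
probability at most $2\eta_j$. So the expected score of $s$ lies between
$\E_uf^-(u,s)-5\eta_j$ and $\E_uf^+(u,s)+5\eta_j$. By Hoeffding's lemma, the
largest deviation of an average score from its mean has expectation at most
$\sqrt{\ln(2|S|)/(2t_j)}\le\eta_j$.
\end{proof}

When applying this lemma, we truncate $f^\pm$ to $[0,1]$ without comment.
Repeated lifting gives a test for closeness whose cost can be divided unevenly
between the two sides.

\begin{lemma}[Closeness test]\label{lem:test}
For $1\le j<J$, $\lambda\le100$, and $\gamma\in[0.44,0.56]$, there is a level-$j$
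scheme $\Test^\lambda$ whose referee accepts or rejects. W.h.p., it accepts if
the two words are $\lambda$-close and rejects if they are not
$(\lambda+4)$-close. On a handle of stretch $\rho$, its first and second
procedures make at most
\[
    \rho^2\,2^{O(j^2)}\,r_j^{\gamma}\log n\qquad\text{and}\qquad
    \rho^2\,2^{O(j^2)}\,r_j^{1-\gamma}\log n
\]
queries, respectively.
\end{lemma}

\begin{proof}
We build, by induction on $j\ge0$, schemes that satisfy
\begin{equation}\label{eq:sandwich}
    \min_{|s|\le(\lambda+2)r_j}F_j^{\lambda+3}(y,z,s)-E_j\le\mu(a,b)\le
    \min_{|s|\le(\lambda+2)r_j}F_j^{\lambda}(y,z,s)+E_j .
\end{equation}
At level $0$, both handles are read in full and the minimum is computed exactly.
For $j\ge1$, we lift the previous scheme with
\[
    g=r_{j-1},\qquad K=\lfloor(\lambda+2)r_j/r_{j-1}\rfloor,\qquad
    \alpha=\lceil(r_j/r_{j-1})^\gamma\rceil .
\]
The errors $\xi,\xi'$ change the relative shift by at most
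$2\zeta_j\le r_{j-1}$. By induction and Lemma~\ref{lem:close}(1), we can apply
Lemma~\ref{lem:lift} with
\begin{align*}
    f^-(u,s)&=\tau_{j-1}^{\lambda+3}(y+u,z+u+s)-E_{j-1}-\eta_j,\\
    f^+(u,s)&=\min_{|s'|\le(\lambda+1)r_{j-1}}F_{j-1}^\lambda(y+u,z+u+s,s')
              +E_{j-1}+\eta_j .
\end{align*}
The lower bound in \eqref{eq:sandwich} follows at once. For the upper bound, let
$s^*$ attain the minimum, and take $s\in S$ with $|s-s^*|\le r_{j-1}$. Then
$f^+(u,s)\le\tau_{j-1}^\lambda(y+u,z+u+s^*)+E_{j-1}+\eta_j$ for all $u$, as
needed.

By \eqref{eq:sandwich},
$\tau_j^{\lambda+3}-\eta\le\mu\le\tau_j^\lambda+\eta$. The scheme
$\Test^\lambda$ averages $O(\log n)$ independent runs, which estimates $\mu$
within $\pm\eta$ w.h.p. It accepts if the average is at most $(\lambda+2)\eta$.
This gives the stated guarantee.

The cost $C_j(\rho)$ of one run of the first procedure satisfies
$C_0(\rho)=O(\rho)$ and
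\[
    C_j(\rho)\le t_j\,\alpha\,\big(O(\rho^2r_j^{0.39})+C_{j-1}(10\rho/\eta_j)\big).
\]
Since $r_j^{0.39}\le r_{j-1}^{0.44}$, we get
$C_j(\rho)\le\rho^22^{O(j^2)}r_j^\gamma$. For the second procedure, replace
$\alpha$ with $\beta=O((r_j/r_{j-1})^{1-\gamma})$.
\end{proof}

\subsection{References and names}\label{sec:names}

From now on, $a,b,y,z,\rho$ are as in Lemma~\ref{lem:main}. Let
\[
    H=2^{(\log\log n)^3},\qquad M_j=\sqrt{\Delta/r_j},\qquad
    \Lambda=\rho\prod_{j=1}^J\frac{10}{\eta_j}.
\]
Every handle obtained from $a$ or $b$ by descents has stretch at most $\Lambda$.
The quantities $\Lambda$, $2^{O(J^2)}$, and $\log n$ are all $H^{o(1)}$. Let
$j_0$ be the least level with $r_{j_0}\ge H^{200}$. Then
$j_0=\Theta(\log\log\log n)$, so
\begin{equation}\label{eq:base}
    2^{O(j_0^2)}=(\log n)^{o(1)}.
\end{equation}
A descent from a level $j\ge j_0$ errs with probability $n^{-\omega(1)}$.

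\paragraph{References.}
Let $j_0\le j<J$. A \emph{class} is a power of two $k$ with
$1\le k\le2R_j/r_j$; note that $k\le8M_j$. For each class, draw
$N_{j,k}=\lceil H^2M_j/k\rceil$ gaps uniformly and independently from those
within the length of $b$ along its ray. Start a ray in the same direction at each
of them, and estimate its depths over $\Lambda P_j$ steps within $\pm P_j/2$. If
the estimate reaches $7P_j/2$, keep the ray, with length $\Lambda P_j$ and offset
$0$, as a \emph{reference} of level $j$ and class $k$. W.h.p., every reference is
a handle, and every drawn ray that reaches depth $4P_j$ within $\Lambda P_j$
steps is kept.

\begin{definition}[Name]
For words $y',z'$, let
\[
    \omega_j^\lambda(y',z')=\frac1{R_j}\,
    \big|\{e:|e|\le\lambda R_j\text{ and }(y'+e,z')\text{ is $\lambda$-close at
    level }j\}\big| .
\]
A reference of level $j$ and class $k$ that points to $z'$ is a
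\emph{$\lambda$-name} of $y'$ if $\omega_j^\lambda(y',z')\ge1/(\lambda k)$.
\end{definition}

The classes account for periodicity. A periodic window can resemble one reference
at many shifts $e$, while an aperiodic window resembles it at few. We use two
properties of names, which follow from the definition and
Lemma~\ref{lem:close}(3).
\begin{itemize}
    \item[(N1)] A $\lambda$-name of $y'$ is a $(\lambda+1)$-name of $y'+e$
    whenever $|e|\le R_j$.
    \item[(N2)] If a $\lambda$-name of $y'$ points to $z'$, then
    $\delta_j(y',z')\le4\lambda\eta$.
\end{itemize}

\begin{lemma}[Naming]\label{lem:name}
After a preprocessing with $o(\sqrt\Delta)$ queries, the following holds w.h.p.\
for $\lambda\in\{11,70\}$ and $j_0\le j<J$. Given a wide level-$j$ handle of
stretch at most $\Lambda$ pointing to $y'$, a procedure $\Name^\lambda$ makes
$H^{3+o(1)}\sqrt{r_j}$ queries and outputs a list of level-$j$ references.
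W.h.p., the list contains every $\lambda$-name of $y'$ at this level, and only
$6\lambda$-names of $y'$.
\end{lemma}

\begin{proof}
For class $k$, use $\Test^\lambda$ with $r_j^\gamma=\sqrt{r_j}\,H^3/k$. This is
allowed, because $H^3\le r_j^{0.015}$ and $k\le8r_j^{1/18}\le r_j^{0.06}$. Fix
one random string for each triple $(j,k,\lambda)$. Only $n^{O(1)}$ handles can
arise, so w.h.p.\ the test is correct on all pairs of them.

The preprocessing draws the references and runs the second procedure on each. For
one level and class, this costs
$N_{j,k}\cdot H^{o(1)}\sqrt{r_j}\,k/H^3=H^{-1+o(1)}\sqrt\Delta$ queries. There
are $H^{o(1)}$ levels and classes.

For each class $k$, the procedure $\Name^\lambda$ draws $O(k\log n)$ uniform
shifts $|e|\le\lambda R_j$. Since the given handle is wide, adding $e$ to its
offset gives a handle that points to $y'+e$. We run the first procedure on each
of these handles, at a total cost of $H^{3+o(1)}\sqrt{r_j}$. A reference of class
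$k$ is listed if the referee accepts it with at least a $1/(6\lambda^2k)$
fraction of the drawn shifts.

A $\lambda$-name is accepted with at least a $1/(3\lambda^2k)$ fraction of all
shifts, so it is listed w.h.p.\ by a Chernoff bound. Conversely, w.h.p.\ a listed
reference is accepted with at least a $1/(12\lambda^2k)$ fraction of all shifts.
Then $\omega_j^{\lambda+4}\ge1/(6\lambda k)$, so it is a $6\lambda$-name.
\end{proof}

We also need the references to hit all large sets. Let $T$, $e$, and $\pi$ belong
to the handle $b$. For $0\le x\le3P_J$, let $Y_{j,k}(x)$ be the set of $i\ge0$
such that
\begin{itemize}
    \item $\pi(e+i)\le T$, and the ray starting at step $\pi(e+i)$ reaches depth
    $4P_j$ within $\Lambda P_j$ steps;
    \item $\omega_j^{11}(y+x,z+i)\ge1/k$.
\end{itemize}
The ray starting at step $\pi(e+i)$ has residual word $z+i$. If it is drawn for
level $j$ and class $k$, and $i\in Y_{j,k}(x)$, it becomes an $11$-name of $y+x$.
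A set of $(T+1)\log^2n/N_{j,k}$ gaps is missed with probability
$n^{-\omega(1)}$. So w.h.p., for all $j,k,x$,
\begin{equation}\label{eq:hit}
    y+x\text{ has no $11$-name at level }j\quad\Longrightarrow\quad
    |Y_{j,k}(x)|\le H^{-2+o(1)}\,\frac{k\Delta}{M_j}.
\end{equation}
We now fix a preprocessing for which \eqref{eq:hit} and the conclusion of
Lemma~\ref{lem:name} hold.

\begin{definition}[Popular word]
For $j_0\le j<J$, a word is \emph{popular at level $j$} if it has a $68$-name of
that level. No word is popular at level $J$. Let $Q_j(y')=0$ if $y'$ is popular
at level $j$. Otherwise, let $Q_j(y')=1$ if $j=j_0$, and
$Q_j(y')=\E_{u\in U_j}Q_{j-1}(y'+u)$ if $j>j_0$.
\end{definition}

Equivalently, consider the \emph{ideal chain} $x_J=0$, $x_{j-1}=x_j+u_j$, with
independent uniform $u_j\in U_j$. Then $Q_J(y)$ is the probability that, for
every $j\ge j_0$, the word $y+x_j$ is unpopular at level $j$. We give one
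algorithm for small $Q_J(y)$ and another for large $Q_J(y)$.

\subsection{The popular case}\label{sec:popular}

\begin{lemma}\label{lem:popular}
With $o(\sqrt\Delta)$ queries, one can output a value in $[0,1]$ whose
expectation is at least $\delta_J(y,z)-O(\eta)$. If $z=y+\sigma$ with
$|\sigma|\le\Delta$, the expectation is at most $Q_J(y)+\eta$.
\end{lemma}

\begin{proof}
We define schemes on wide handles for $j=j_0,\dots,J$, and run the last one on
$(a,b)$. If $j<J$, each side runs $\Name^{70}$, and the referee outputs $0$ when
the two lists intersect. In all other cases, the output is $1$ if $j=j_0$, and it
is the output of the lift of the previous scheme if $j>j_0$. The lift uses
$g=R_{j-1}$ and $\alpha=\lceil\sqrt{2K+1}\,\rceil$, where
$K=\lceil4R_j/g\rceil$ for $j<J$ and $K=\lceil\Delta/g\rceil$ for $j=J$. These
parameters meet the two conditions for lifting.

\emph{Queries.} The number of level-$j$ handles created is at most
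$2^{O(J^2)}\sqrt{\Delta/R_j}$. Creating and naming one of them costs
$H^{3+o(1)}\sqrt{r_j}$ queries. Since $\sqrt{R_j/r_j}\ge r_j^{1/36}\ge H^5$, the
total is $o(\sqrt\Delta)$.

\emph{Soundness.} We show that $\mu\ge\delta_j-4000\eta-E_j$ at every level
$j<J$. We may assume that $\delta_j>4000\eta$. Then the lists are disjoint
w.h.p., by (N2) with $\lambda=420$ and the triangle inequality. This settles the
case $j=j_0$. For $j>j_0$ and handles pointing to $y',z'$, apply
Lemma~\ref{lem:lift} with
\[
    f^-(u,s)=\delta_{j-1}(y'+u,z'+u+s)-4000\eta-E_{j-1}-\eta_j .
\]
Then apply Lemma~\ref{lem:close}(2) with $I=U_j$, which loses
$(|s|+3P_{j-1})/P_j\le\eta_j$. At level $J$ the same argument applies, and this
last loss is at most $3\eta$.

\emph{Completeness.} We show that, for $j<J$, handles pointing to $y'+e$ and
$y'+e'$ with $|e|,|e'|\le2R_j$ have $\mu\le Q_j(y')+E_j$. If $y'$ is popular, its
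$68$-name is a $70$-name of both words by (N1), so the output is $0$ w.h.p. If
$y'$ is unpopular and $j=j_0$, the bound is trivial.

Otherwise, choose $s\in S$ within $R_{j-1}$ of $e-e'$. For this $s$, both words
in Lemma~\ref{lem:lift} are shifts of $y'+e+u$ by at most
$R_{j-1}+\zeta_j\le2R_{j-1}$. By induction,
\[
    \mu\le\E_{u\in U_j}Q_{j-1}(y'+e+u)+E_{j-1}+6\eta_j
    \le Q_j(y')+\frac{2R_j}{P_j}+E_{j-1}+6\eta_j\le Q_j(y')+E_j .
\]
At level $J$, take $y'=y$, $e=0$, and $e'=\sigma$ in the same argument.
\end{proof}

\subsection{The unpopular case}\label{sec:sieve}

The sieve performs just one trial per level. For $j_0<j\le J$, let $S_j,A_j,B_j$
be the sets \eqref{eq:steps} with parameters
\[
    g_j=2r_{j-1}-4\zeta_j,\qquad K_j=\lceil(1+1/J)\,r_j/g_j\rceil,\qquad
    \alpha_j=\lceil\sqrt{2K_j+1}\,\rceil .
\]
They are chosen so that we do not lose even a constant factor per level. Indeed,
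$r_j^{-0.01}=o(1/J)$ for $j>j_0$, and therefore
\begin{equation}\label{eq:branch}
    |B_j|\le|A_j|\le(1+1/J)\sqrt{r_j/r_{j-1}} .
\end{equation}
The sieve uses $\Test^1$ with $\gamma=1/2$.

\begin{algo}[Sieve]\label{alg:sieve}
Start with the left handle $a$ and the right handle $b$ at level $J$.
\begin{enumerate}
    \item \textbf{Grow.} For $j=J,\dots,j_0+1$, draw uniform integers
    $u_j\in U_j$ and $v_j\in[0,r_j/J]$. Give each left level-$j$ handle $a'$ the
    children $\Desc(a',u_j+p)$ for $p\in A_j$. These children form a
    \emph{family}. Give each right level-$j$ handle $b'$ the children
    $\Desc(b',u_j+v_j+p')$ for $p'\in B_j$. Omit children equal to $\bot$.

    \item \textbf{Prune.} Run $\Name^{11}$ on the first member of each family,
    called its \emph{representative}. If the list is nonempty, mark all members
    of the family as pruned.

    \item \textbf{Seed.} Take all unpruned left handles and all right handles of
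    level $j_0$ that have stretch at most $100\rho/\eta$. Run $\Test^1$ on all
    left--right pairs of them, using one random string. The accepted pairs
    \emph{survive} at level $j_0$.

    \item \textbf{Check.} For $j=j_0+1,\dots,J$, do the following. If more than
    $M_{j-1}/H$ pairs survive at level $j-1$, abort. Otherwise, for each of these
    pairs, let $a',b'$ be the parents, let $p,p'$ be the steps used to create the
    pair, and let $s=v_j+p'-p$. For $O(\log n)$ fresh uniform $u\in U_j$, run
    $\Test^1$ on $\Desc(a',u)$ and $\Desc(b',u+s)$, counting $\bot$ as rejection.
    If at least a $1-\eta$ fraction of the runs accept, then $(a',b')$
    \emph{survives} at level $j$.

    \item \textbf{Succeed} if $(a,b)$ survives at level $J$.
\end{enumerate}
\end{algo}

By \eqref{eq:branch}, each side has at most $3M_j$ handles at level $j$. W.h.p.\
no descent in Step 1 errs. In that case, two members of a level-$j$ family point
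to shifts of $y$ that are between $r_j$ and $R_j$ apart. This is because
$g_{j+1}-2\zeta_{j+1}\ge r_j$ and $\alpha_{j+1}g_{j+1}+2\zeta_{j+1}\le R_j$.

\begin{lemma}[Query complexity]\label{lem:cost}
The sieve makes $\rho^2\sqrt\Delta\,(\log n)^{1+o(1)}$ queries.
\end{lemma}

\begin{proof}
Creating the level-$j$ handles costs
$H^{o(1)}M_jr_{j+1}^{0.39}\le H^{o(1)}r_j^{-0.06}\sqrt\Delta$. There are at most
$3M_{j+1}$ level-$j$ families, so pruning them costs
$H^{3+o(1)}r_j^{-1/18}\sqrt\Delta$. Checking the survivors of level $j$ costs
$(M_j/H)\cdot H^{o(1)}\sqrt{r_j}$. Summed over all levels, these costs are
$o(\sqrt\Delta)$. Step 3 needs one transcript per handle, so it costs
$M_{j_0}\cdot\rho^22^{O(j_0^2)}\sqrt{r_{j_0}}\log n$. Now apply \eqref{eq:base}.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
W.h.p., every pair that survives at a level $j$ points to words that are
$9$-close at level $j$. In particular, w.h.p.\ the sieve succeeds only if
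$\delta_J(y,z)\le27\eta$.
\end{lemma}

\begin{proof}
For $j=j_0$, this follows from Lemma~\ref{lem:test}. For $j>j_0$, let $a',b'$
point to $y',z'$, and note that $|s|\le2r_j$ in Step 4. By Lemmas~\ref{lem:test}
and~\ref{lem:close}(1), w.h.p.\ a run accepts only if $(y'+u,z'+u+s)$ is
$7$-close at level $j-1$. By Hoeffding's inequality, w.h.p.\ the check passes
only if this holds for at least a $1-2\eta$ fraction of all $u\in U_j$. In that
case $F_j^7(y',z',s)\le9\eta$, so $(y',z')$ is $9$-close. The last statement
follows from Lemma~\ref{lem:close}(3).
\end{proof}

\begin{lemma}[Few survivors]\label{lem:few}
The sieve aborts with probability $o(1)$.
\end{lemma}

\begin{proof}
Condition on all $u_j$ and on all left handles. For this proof, treat a descent
that errs as returning $\bot$; this changes probabilities by $o(1)$. Fix a
sequence of steps from $B_J,B_{J-1},\dots$. If it leads to a right handle at
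level $j$, write $z+x'_j$ for the word that this handle points to. The shifts
$v_j$ ensure that $x'_j$ is spread out.

\begin{claim}\label{clm:spread}
For every interval $I$ of $r_j$ integers,
$\Pr[x'_j\in I]\le(2J)^{J-j}\,r_j/\Delta$.
\end{claim}

\begin{proof}
The case $j=J$ is trivial. We have $x'_{j-1}=x'_j+u_j+p'+v_j+\xi$, where $u_j$
and $p'$ are fixed and $|\xi|\le\zeta_j$. For $x'_{j-1}$ to land in a given
interval of $r_{j-1}$ integers, $x'_j$ must lie in a fixed interval of
$r_{j-1}+r_j/J+2\zeta_j\le r_j$ integers. Given $x'_j$, the independent shift
$v_j$ must then take one of at most $2r_{j-1}$ values. This has probability at
most $2Jr_{j-1}/r_j$.
\end{proof}

Consider a level-$j$ family whose representative points to a word $y+x$ with no
$11$-name at level $j$. W.h.p., all other families are pruned. Let $\kappa$ be
the number of members whose word forms a $9$-close pair with $z+x'_j$.

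Suppose that $\kappa\ge1$. Since $\kappa\le\alpha_{j+1}\le R_j/r_j$, there is a
class $k$ with
\[
    \frac{R_j}{\kappa r_j}\le k<\frac{2R_j}{\kappa r_j}.
\]
Let $0\le i<r_j$. Shift each of the $\kappa$ members by $0,\dots,r_j-1$. This
gives $\kappa r_j$ distinct values $|e|\le2R_j$. By Lemma~\ref{lem:close}(1), the
pair $(y+x+e,\,z+x'_j+i)$ is $11$-close for each of them. So
$\omega_j^{11}(y+x,z+x'_j+i)\ge1/k$. The right handle is wide, has stretch at
most $\Lambda$, and lies within the length of $b$, so the first condition in the
definition of $Y_{j,k}(x)$ holds as well. Hence
\[
    [x'_j,\,x'_j+r_j)\subseteq Y_{j,k}(x).
\]

The values of $x'_j$ with this property can be covered greedily by at most
$|Y_{j,k}(x)|/r_j$ intervals of $r_j$ integers. By Claim~\ref{clm:spread} and
\eqref{eq:hit},
\[
    \E[\kappa]\le\sum_k\frac{2R_j}{kr_j}\cdot(2J)^J\,\frac{|Y_{j,k}(x)|}{\Delta}
    \le H^{-2+o(1)}\,\frac{R_j}{r_jM_j}.
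\]
There are at most $3M_{j+1}$ families and $3M_j$ sequences of steps, and
$M_{j+1}R_j/r_j=4M_j$. So the sum of $\kappa$ over all of them has expectation at
most $H^{-2+o(1)}M_j$. By Lemma~\ref{lem:sound}, this sum bounds the number of
survivors w.h.p. Markov's inequality and a union bound over the levels finish the
proof.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $z=y+\sigma$ with $|\sigma|\le\Delta$, and $Q_J(y)\ge\eta$, then the sieve
succeeds with probability at least $\eta/2$.
\end{lemma}

\begin{proof}
We follow one \emph{true pair} of handles down the levels. At level $j$, its
right word is its left word shifted by some $|\sigma_j|\le r_j$. At level $J$,
the true pair is $(a,b)$. Given $\sigma_j$ and $v_j$, we have
$|\sigma_j+v_j|\le K_jg_j$. So we can choose $p_j\in A_j$ and $p'_j\in B_j$ with
\begin{equation}\label{eq:true}
    |\sigma_j+v_j+p'_j-p_j|\le g_j/2=r_{j-1}-2\zeta_j .
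\end{equation}
The children created with these steps form the true pair at level $j-1$. The
choice of the steps does not depend on $u_j$. Hence the probability that one of
these two descents errs or returns $\bot$ is at most $4\eta_j$.

The left true handle at level $j$ points to $y+\tilde x_j+\xi_j$, where
\[
    \tilde x_J=\xi_J=0,\qquad\tilde x_{j-1}=\tilde x_j+\xi_j+p_j+u_j,\qquad
    |\xi_{j-1}|\le\zeta_j .
\]
The term $\xi_j+p_j$ is determined before $u_j$ is revealed, and its absolute
value is at most $\eta_jP_j$. So each increment of $(\tilde x_j)$, conditioned on
the past, is within total variation distance $\eta_j$ of uniform on $U_j$. We can
therefore couple this process with the ideal chain $(x_j)$. Except with
probability $\sum_{j>j_0}5\eta_j=o(1)$, all true pairs exist and
$\tilde x_j=x_j$ for all $j\ge j_0$.

\emph{Pruning.} If the family of the left true handle at level $j$ is pruned,
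then w.h.p.\ its representative has a $66$-name. The representative points to a
shift of $y+\tilde x_j$ by at most $2R_j$. By (N1), the word $y+\tilde x_j$ is
then popular. The ideal chain meets no popular word with probability
$Q_J(y)\ge\eta$.

\emph{Stretch.} Write $P=P_{j_0}$ and $x=\tilde x_{j_0}$. Let $\pi,e$ belong to
$a$, and let $\pi',e'$ belong to $b$. By Lemma~\ref{lem:nav}(1), descents
preserve the gaps at which letters are first reached. So, by
Lemma~\ref{lem:nav}(2) and \eqref{eq:true}, the two true handles at level $j_0$
have lengths at most
\[
    \pi(e+x+7P)-\pi(e+x-3P)\quad\text{and}\quad
    \pi'(e'+x-\sigma+8P)-\pi'(e'+x-\sigma-4P).
\]
In the ideal chain, $x_{j_0}$ takes each value with probability at most $1/P_J$.
As in \eqref{eq:telescope}, the two bounds at $x=x_{j_0}$ have expectations at
most $10\rho P$ and $12\rho P$. So the probability that either exceeds
$100\rho P/\eta$ is at most $0.22\eta$.

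With Lemma~\ref{lem:few}, we conclude that the following holds with probability
at least $0.78\eta-o(1)$: all true pairs exist, none is pruned, the lowest one
enters Step 3, and the sieve does not abort. The lowest true pair is $1$-close,
so it survives w.h.p. Suppose that the true pair survives at level $j-1$. Then
its parents are checked with $s=v_j+p'_j-p_j$. By \eqref{eq:true}, each run of
this check compares $1$-close words, except with probability
$4\eta_j\le\eta/5$. So the parents survive w.h.p., and by induction the sieve
succeeds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Perform the preprocessing, and run the sieve independently
$\lceil(2/\eta)\ln(1/\eta)\rceil$ times. Output $0$ if some run succeeds.
Otherwise, output the value from Lemma~\ref{lem:popular}. The query bound follows
from Lemmas~\ref{lem:name}, \ref{lem:popular}, and~\ref{lem:cost}.

Item 1 is trivial if $\delta_J(y,z)\le27\eta$. Otherwise, no run succeeds w.h.p.,
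by Lemma~\ref{lem:sound}, and Lemma~\ref{lem:popular} applies. For item 2, fix a
successful preprocessing. If $Q_J(y)<\eta$, then $\E[V]\le2\eta$ by
Lemma~\ref{lem:popular}. If $Q_J(y)\ge\eta$, then $V=0$ with probability at least
$1-\eta$, by Lemma~\ref{lem:complete}.
\end{proof}

\subsection{Analysis of the tester}\label{sec:tester}

It remains to estimate the bound in the Repair Lemma. A node at depth $i$ of the
halving tree has length at most $\ell_i=\lceil n/2^i\rceil$. Let
$\theta_i=\eta/(i+1)^2$.

\begin{lemma}\label{lem:node}
For an internal node $I$ at depth $i$, one can output a random $X_I\in[0,\ell_i]$
using $\theta_i^{-3}\big(n^{1/3}+\ell_i^{2/5}\big)(\log n)^{4/5+o(1)}$ queries,
such that
\[
    \E[X_I]\ge\loss(I)-O(\eta k_I+\theta_i\ell_i).
\]
If $w\in D_m$, then also $\E[X_I]=O(\eta k_I+\theta_i\ell_i)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_i$ and $\theta=\theta_i$. If $\ell\le n^{1/3}$, read $I$ and
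output $\loss(I)$. Otherwise, estimate the depths along both middle rays within
$\pm\theta\ell$, with failure probability $\theta$. This gives a number
$k\le\ell$ with $k_I-2\theta\ell\le k\le k_I$. A failure affects the expectation
by at most $\theta\ell$. If $k<\theta\ell$, output $0$.

Otherwise, set
\[
    \Delta=\ell^{4/5}/(\log n)^{2/5},\qquad P=\Delta/\eta,\qquad
    \rho=10/(\eta\theta).
\]
Then $\Delta\ge n^{1/4}$, $\rho\le\log^3n$, and $P=o(k)$. Draw a uniform
$u\in\{1,\dots,k\}$, and output $0$ unless $3P\le u\le k-7P$. Apply
Lemma~\ref{lem:nav} to both rays, with $T=\ell$, $x=u$, $\zeta=\Delta/2$, and
$\phi=\eta$. Output $0$ if a navigation reports failure or returns a length above
$\rho P$. Otherwise, give both new rays offset $2P$, apply Lemma~\ref{lem:main},
and output $kV$.

By \eqref{eq:telescope}, the length bound can fail for at most
$\eta\theta\ell\le\eta k$ values of $u$ on each side. So, with probability
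$1-O(\eta)$, we obtain wide level-$J$ handles that point to shifts of $y_I+u$ and
$z_I+u$ by at most $\Delta/2$.

If $w\in D_m$, then $y_I=z_I$, and item 2 of Lemma~\ref{lem:main} gives the upper
bound. In general, item 1 and Lemma~\ref{lem:close}(2) show that, given $k$,
\[
    \E[X_I]\ge\sum_{u=1}^k\delta_J(y_I+u,z_I+u)-O(\eta k)
    \ge k-\LCS(y_I[1..k],z_I[1..k])-O(\eta k).
\]
This is at least $\loss(I)-2\theta\ell-O(\eta k)$. The number of queries is
\[
    O(\theta^{-3})+O((\ell/\Delta)^2)+\rho^2\sqrt\Delta\,(\log n)^{1+o(1)},
\]
and $(\ell/\Delta)^2=\sqrt\Delta\log n=\ell^{2/5}(\log n)^{4/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tester rejects if $n$ is odd, and reads the whole input if $n$ is below a
constant. Otherwise, it uses Claim~\ref{clm:dkw} to estimate $\nu(w)$ within
$\pm\eta n$, with failure probability $\eta$ and $O(1)$ queries. For each depth
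$i$, it computes $X_I$ independently for $O(\theta_i^{-3})$ uniformly random
internal nodes of that depth. By Chebyshev's inequality, this estimates the sum of
$\E[X_I]$ over that depth within $\pm\theta_in$, with failure probability
$\theta_i$. Let $Z$ be the estimate of $\nu(w)$ plus twice the sum of the other
estimates.

We have $\sum_i\theta_i\le2\eta$ and $\sum_Ik_I\le n/2$, and $2^i\ell_i\le2n$ at
every depth with an internal node. All estimates are accurate with probability at
least $1-3\eta\ge2/3$. In that case, Lemmas~\ref{lem:repair} and~\ref{lem:node}
give an absolute constant $C$ such that $Z\ge\dist(w,D_m)-C\eta n$, and
$Z\le C\eta n$ if $w\in D_m$. We may assume that $C\ge100$. Take
$\eta=\eps/(3C)$, and accept if and only if $Z\le\eps n/2$.

There are $O(\log n)$ depths, and $\sum_i(i+1)^{12}\,2^{-2i/5}$ converges. So the
number of queries is at most
\[
    \sum_i\theta_i^{-6}\big(n^{1/3}+\ell_i^{2/5}\big)(\log n)^{4/5+o(1)}
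    =n^{2/5}(\log n)^{4/5+o(1)}.\qedhere
\]
\end{proof}

\appendix
\section{Yao's principle and a sampling bound}\label{sec:tools}

The lower bounds rely on the following standard statement
\cite{Yao77}; a proof of this form appears in \cite[Appendix~A]{JPR26}.

\begin{claim}[Yao's principle]\label{clm:yao}
Let $\cD^+$ and $\cD^-$ be distributions on words of length $n$. Suppose that
$\cD^+$ is supported on $L$, and that a word from $\cD^-$ is $\eps$-far from $L$
with probability $1-\phi$. If every deterministic $q$-query algorithm
distinguishes them with advantage less than $1/3-\phi$, then every $\eps$-tester
for $L$ needs more than $q$ queries. This remains true when both the algorithms
and the testers are required to be nonadaptive.
\end{claim}

The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90} states that the
empirical distribution function of $N$ independent samples is everywhere within
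$\pm\gamma$ of the true one, except with probability $2e^{-2N\gamma^2}$.

\begin{claim}[Estimating depths]\label{clm:dkw}
For any ray, $0<\zeta\le T$, and $\phi\in(0,1)$, one can estimate all of
$d(0),\dots,d(T)$ within $\pm\zeta$, with probability $1-\phi$, using
$O((T/\zeta)^2\log(2/\phi))$ queries.
\end{claim}

\begin{proof}
Draw a uniform step $t\in\{1,\dots,T\}$ and query the parenthesis that it
crosses. Record $t$ if this step increases the depth, and $T+1$ otherwise. If $G$
is the distribution function of the recorded value, then $d(t)=2TG(t)-t$ for all
$0\le t\le T$. Apply the inequality with $\gamma=\zeta/(2T)$.
\end{proof}

\end{document}
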